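# Typical resonances of three coupled oscillators and the simplest bifurcation diagram on a torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baesens and MacKay listed conditions under which a monotone family of vector fields on a torus has a simplest possible bifurcation diagram. We show that such diagrams describe the resonances of typical families of torus maps. For a Gaussian random coupling, as the period tends to infinity, almost all resonances satisfy every condition that does not concern contractible orbits, and the fraction satisfying all the conditions tends to a universal constant $c\in(0,1)$. We prove this almost surely for the averaged families. For a class of smooth couplings we also prove it in probability, up to an arbitrarily small error, at a coupling strength independent of the period. The proofs rest on a sharp criterion for families with two dominant harmonics.

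## 1. Introduction

### 1.1. Motivation

On a Poincaré section, three weakly coupled oscillators are described by a family of maps
$$f_\omega(\theta)=\theta+\omega+\delta g(\theta),\qquad \theta\in\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2 .\tag{1.1}$$
Near a rational rotation, this family is approximated by a monotone family of flows $\dot\theta=\Omega+V(\theta)$, with $\Omega\in\mathbb R^2$. For two oscillators the corresponding picture is the Arnold tongue. For three it is far richer, as was found by Kim, MacKay and Guckenheimer [KMG89], Galkin [Gal89], and Baesens, Guckenheimer, Kim and MacKay [BGKM91].

The last of these papers proposed a simplest bifurcation diagram. Baesens and MacKay [BM18] defined "simplest" by a list of assumptions, and proved that no generic monotone family does better. Baesens, Homs-Dones and MacKay [BHM22] then tuned an explicit family to meet the list, checking one assumption numerically.

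These results say how simple a resonance can be. They leave open what the resonances look like in a system that has not been designed for the purpose. We show that the rotational structure required by [BM18] occurs at almost all of them, and that the whole list holds at a definite positive fraction of them.

The mechanism is that a resonance selects a lattice of Fourier modes, whose two shortest independent vectors usually dominate. The idea of dominant harmonics is familiar in Hamiltonian dynamics. Biasco and Chierchia [BC20] use it at simple resonances of generic potentials, and Gelfreich, Simó and Vieiro [GSV13] use it at double resonances.

### 1.2. Background and the assumptions of simplicity

We use the terminology of [BM18, BHM22]. The *resonance region* $\mathcal R$ is the set of parameters having an equilibrium. When it is an annulus, its complement consists of the *hole* and the *outside*. The homotopy type of the periodic orbits in the hole is called *horizontal*.

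We write cpo for contractible periodic orbit. We write chc and rhc for contractible and rotational (non-contractible) homoclinic connections of a saddle. An equilibrium of trace zero is a *centre*, a *neutral saddle* (ns) or a *$B$ point*, according as its determinant is positive, negative or zero. The other special points are these.

- At a $Z$ point, a rotational connection joins the neutral and hyperbolic directions of a saddle-node.
- At an $N$ point, two rhcs of opposite directions coexist.
- At a $J$ point a neutral saddle has a chc, and at a $K$ point it has a rhc.
- At an $H$ point, a rhc coexists with a saddle-node periodic orbit of the opposite direction.

With the numbering of [BHM22], the assumptions are as follows.

- **1.** No parameter has more than two equilibria.
- **2.** The number of $B$ points is at most four.
- **3.** (a) Neither centres nor neutral saddles form closed curves, and (b) they never coexist.
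- **4.** Flows in the hole have (a) at most two Reeb components and (b) no further invariant annulus. (c) Flows outside have no Reeb component.
- **5.** There are at most four of each of: (a) $Z$ points on the inner boundary, (b) horizontal $Z$ points on the outer boundary, (c) curves of horizontal rhc.
- **6.** The number of $N$ points is at most two.
- **7.** (a) $J$ points do not occur. (b) No parameter has two cpos.
- **8.** The number of horizontal $K$ points is at most four.
- **9.** The number of $H$ points is at most two.

We call a family *simplest* if it satisfies all of these, and *almost simplest* if it satisfies all except possibly 7. By [BM18], a generic simplest family has one of the two diagrams in [BHM22, Figure 1]. Here we are concerned with the list itself, and we do not check the genericity of every bifurcation.

### 1.3. Results

A *resonance of period $q$* is a point $\alpha\in\mathbb T^2$ of order $q$. Its lattice $\Lambda=\{k\in\mathbb Z^2:k\cdot\alpha\in2\pi\mathbb Z\}$ has index $q$. For $\omega=\alpha+\delta\Omega$,
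$$f_\omega^q(\theta)=\theta+q\alpha+q\delta\,(\Omega+V(\theta))+O(\delta^2),\qquad V(\theta)=\frac1q\sum_{j=0}^{q-1}g(\theta+j\alpha).$$
We call $\dot\theta=\Omega+V(\theta)$, on the torus $\mathbb T^2/\langle\alpha\rangle$, the *averaged family* at $\alpha$.

We take the coupling to be the stationary Gaussian field
$$g(\theta)=\sum_{k\ne0}w(|k|)\,\xi_k\,e^{ik\cdot\theta}.$$
The $\xi_k$ are standard complex Gaussian vectors in $\mathbb C^2$, independent except that $\xi_{-k}=\bar\xi_k$. The weight $w$ is positive and non-increasing, and
$$w(\sigma s)\log s\,/\,w(s)\to0\quad\text{as }s\to\infty,\text{ for every }\sigma>1.\tag{1.2}$$
This covers analytic couplings, $w(s)=e^{-s}$, as well as Gevrey and entire ones.

**Theorem 1.** *There is a constant $c\in(0,1)$, independent of $w$, such that almost surely, as $q\to\infty$:*

1. *the fraction of resonances of period $q$ whose averaged family is almost simplest tends to $1$;*
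2. *the fraction whose averaged family is simplest tends to $c$.*

Averaging lets $\delta\to0$ before $q\to\infty$. The opposite order describes one fixed system, and there averaging is no longer valid. Put $t=w(\sqrt q)$ and fix an integer $m$. We call $\dot\theta=\Omega+V(\theta)$, on $\mathbb T^2/\langle\alpha\rangle$, a *normal form* at $\alpha$ if there are an affine reparametrisation $\omega(\Omega)$ and diffeomorphisms $h_\Omega$ such that, for $|\Omega|\le qt$,
$$h_\Omega^{-1}\circ f_{\omega(\Omega)}\circ h_\Omega(\theta)=\theta+\alpha+\Omega+V(\theta)+\text{error},\tag{1.3}$$
with error at most $t^{3/2}$ in the $C^m$ norm of the variables $(\theta,\Omega/t)$. In the normal forms below, the two leading harmonics have size $tq^{o(1)}$. So the error is smaller than them by every power of $q$.

**Theorem 2.** *Let $w(s)=\exp(-(\log s)^\beta)$ with $1<\beta<2$, and let $\eta>0$. For every small enough $\delta>0$ and all large $q$, the following holds with probability at least $1-\eta$.*

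*A fraction at least $c-\eta$ of the resonances of period $q$ have a simplest normal form. A further fraction at least $1-c-\eta$ have an almost simplest normal form that violates 7b. For all these resonances, the parameters $|\Omega|\le qt$ at which the map itself has a $q$-periodic orbit of rotation vector $\alpha$ form an annulus, with exactly two such orbits in its interior.*

Both theorems rest on a deterministic result about the families
$$(\dot x,\dot y)=\Omega-\psi(y)-\varepsilon\chi(x,y).\tag{1.4}$$
For complex numbers $a=S+iC$ and $b=b_1+ib_2$, put
$$\psi_a(y)=\big(\operatorname{Im}(ae^{iy}),\sin y\big),\qquad\chi_b(x)=\big(\operatorname{Im}(be^{ix}),\sin x\big),$$
$$\lambda=b_2-Cb_1,\qquad\Theta(a,b)=\frac{4C\,\big(S-(1+C^2)b_1\big)}{\lambda}.$$
We call $(a,b)$ *non-degenerate* if $Cb_2\lambda\ne0$. Section 4.1 defines a finite threshold $\Theta_*(|C|)\ge2+4C^2$.

**Theorem 3.** *Let $(a,b)$ be non-degenerate. For all $(\psi,\chi)$ in a $C^\infty$ neighbourhood of $(\psi_a,\chi_b)$ and all $\varepsilon$ in an interval $(0,\varepsilon_0)$, the family (1.4) is almost simplest. It is simplest if $1<\Theta<\Theta_*$. It violates 7b if $\Theta<1$ or $\Theta>\Theta_*$.*

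It is essential for Theorems 1 and 2 that the neighbourhood does not shrink with $\varepsilon$. The constant in those theorems is
$$c=\operatorname{Prob}\big(1<\Theta(a,b)<\Theta_*(|\operatorname{Im}a|)\big),\qquad a=\frac{k_2\cdot\xi}{k_1\cdot\xi},\quad b=\frac{k_2\cdot\xi'}{k_1\cdot\xi'}.\tag{1.5}$$
Here $(k_1,k_2)$ is a reduced basis of a Haar-random unimodular lattice, and $\xi,\xi'$ are independent standard Gaussians in $\mathbb C^2$. The pair $(a,b)$ has an everywhere positive density, so $0<c<1$.

The example of [BHM22] has $b=i$ and $|a|=1$, so $\Theta=4CS\le2$. Its parameter range is exactly $\Theta>1$, so it is a special case of Theorem 3.

Sections 2–4 prove Theorem 3, and sections 5 and 6 prove Theorems 1 and 2. The limiting pendulum equation and its perturbation come from [CGL87, BM07, BM18, BHM22], but we need uniform statements and prove them directly. We do not obtain Theorem 2 for analytic couplings. Nor do we study the thin chaotic zones in which a map differs from its normal form.

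## 2. First properties

It suffices to prove Theorem 3 eventually along an arbitrary sequence $(\psi,\chi,\varepsilon)\to(\psi_a,\chi_b,0)$. In sections 2–4, limits and $o(1)$ refer to this sequence, whose index we omit.

The reflection $x\mapsto\pi-x$ replaces $(a,b)$ by $(-a,-\bar b)$ and preserves $\Theta$, so we assume $C>0$. Let $y_\pm$ be the points where $\psi_2$ is largest and smallest. We call $\psi(y_+)$ the *top* and $\psi(y_-)$ the *bottom*. The change $(x,y,\Omega,t)\mapsto(x+\pi,y+\pi,-\Omega,-t)$ exchanges them and preserves the limit $(\psi_a,\chi_b)$. So whatever we prove at the top also holds at the bottom.

### 2.1. Equilibria

Equilibria are given by $\Omega=\Omega^e(x,y):=\psi(y)+\varepsilon\chi(x,y)$. The curve $\psi$ is close to an ellipse. Let $\mathbf n$ be its outer normal, and use tubular coordinates $\Omega=\psi(\vartheta)+\varepsilon s\,\mathbf n(\vartheta)$. In these, $\Omega^e$ becomes
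$$\vartheta=y+O(\varepsilon),\qquad s=\langle\mathbf n(y),\chi(x,y)\rangle+O(\varepsilon),$$
with the same estimates for derivatives.

Take $(x,\vartheta)$ as coordinates on the torus. Since $b_2\ne0$, for each $\vartheta$ the function $x\mapsto s$ is $C^2$-close to a non-zero sinusoid. It therefore has exactly two critical points, both non-degenerate. Hence $\mathcal R$ is an annulus, bounded by two convex curves close to $\psi$. Its boundary points have one equilibrium. Its interior points have a saddle and an equilibrium of index $+1$, which we call the node. This proves assumption 1.

### 2.2. Trace-zero curves

The trace is $-\psi_2'(y)-\varepsilon\operatorname{div}\chi$. It vanishes on two graphs $y=y_\pm+O(\varepsilon)$ over $x$. The two curves of zero determinant are graphs over $y$ of bounded slope, so each meets each trace-zero curve exactly once. This gives four $B$ points, which cut each trace-zero curve into an arc of centres and an arc of ns. Assumptions 2 and 3a follow.

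On the upper curve $y=y_++\varepsilon\,\partial_x\chi_1+o(\varepsilon)$, so
$$\varepsilon^{-1}\big(\Omega^e-\psi(y_+)\big)\to\big(\lambda\cos x+(b_1+Cb_2)\sin x,\ \sin x\big)$$
in $C^1$. The limit is an embedding because $\lambda\ne0$. This proves 3b.

### 2.3. Flow outside the resonance region

All values of $\Omega^e$ lie in the convex region enclosed by the outer boundary. If $\Omega$ is outside, some integer linear form is therefore positive on all values of the vector field $\Omega-\Omega^e$. This gives a global cross-section and proves 4c.

### 2.4. Flow away from the top and bottom

Let $\Omega$ lie in $\mathcal R$ or the hole, at a fixed positive distance from the top and bottom. Then $\Omega_y-\psi_2(y)$ has two uniformly simple zeros. By persistence of normally hyperbolic circles [Fen71], the flow has two horizontal invariant circles, and all other orbits go from one to the other.

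So there is no cpo, chc, rhc or $Z$ point here. In the hole, the circles are hyperbolic periodic orbits, and there are no others.

## 3. Top of the resonance region

### 3.1. Reduction to a pendulum equation

Translate $y$ and $\Omega$ so that $y_+=0$ and $\psi(0)=0$. In the limit,
$$\psi(y)=\big(S(\cos y-1)-C\sin y,\ \cos y-1\big).$$
Fix a small $y_0$, and restrict $\Omega$ to a much smaller fixed neighbourhood of $0$. Outside the strip $|y|<y_0$ we have $\dot y>0$. Thus contractible and horizontal periodic or homoclinic orbits lie in the strip, and all others wind upwards. In particular, $N$ and $H$ points involve only horizontal orbits.

In the strip we use $p=\dot x$ as a coordinate in place of $y$. Then
$$\dot p=R^0(p;\Omega)+\varepsilon R^1(x,p;\Omega).$$
Here $R^0=-\psi_1'(y)(\Omega_y-\psi_2(y))$, with $y$ determined by $\psi_1(y)=\Omega_x-p$, and $R^1$ has bounded derivatives. Put
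$$\kappa=\frac1{2C},\qquad\mu=\sqrt{C\varepsilon},\qquad A=-\partial_pR^0(0;\Omega).$$
In the limit we have $\partial A/\partial\Omega_x=1/C$ at $\Omega=0$, and
$$R^0(p;0)=\kappa p^2+O(p^3),\quad R^0(0;\Omega)=C\Omega_y+O(|\Omega|^2),\quad R^1(x,0;0)=-C\sin x.$$

By the Morse lemma with parameters, $R^1(x,0;\Omega)=c_0-c_1\sin h(x)$, where $c_1$ is close to $C$ and $h$ is a circle diffeomorphism close to the identity. All three depend smoothly on $\Omega$. Let $n=(Ch'/c_1)^{1/2}$, take $h(x)$ and $n(x)p$ as new coordinates, and divide the vector field by $h'/n$. Keeping the names $x,p$, we get exactly
$$\dot x=p,\qquad\dot p=R:=r-\mu^2\sin x-(AM+\varepsilon L)\,p+Kp^2,\tag{3.1}$$
where $r=(C/c_1)(R^0(0;\Omega)+\varepsilon c_0)$.

The pair $(r,A)$ is a system of coordinates on the parameters. The functions $M(x)$, $L(x)$ and $K(x,p)$ also depend on $(r,A)$, and have bounded derivatives. The differences $M-1$ and $K-\kappa$ are as small as we wish if the neighbourhoods are small. Consequently
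$$\partial_rR>0,\qquad\partial_A(R/p)<0,\qquad\partial_p(Kp)>0.\tag{3.2}$$
The resonance region is $|r|\le\mu^2$, and the hole is $r<-\mu^2$.

Set $p=\mu P$, $r=\mu^2\rho$, $A=\mu\nu$, and rescale time by $\mu$. Then
$$\dot x=P,\qquad\dot P=\rho-\sin x-\gamma(x)P+KP^2,\qquad\gamma=\nu M+\mu L/C.\tag{3.3}$$
The trace at an equilibrium is $-\gamma$. On bounded sets of $(P,\rho,\nu)$, this system converges in $C^\infty$ to
$$\dot x=P,\qquad\dot P=\rho-\sin x-\nu P+\kappa P^2.\tag{3.4}$$
On such sets $h\to\mathrm{id}$ and $n\to1$.

### 3.2. Flow in the hole

For $r<-\mu^2$, the flow crosses $p=0$ downwards and both edges of the strip upwards. So each half of the strip contains a periodic orbit. In each half, $dp/dx=R/p$ has positive derivative in $p$, by (3.2). Thus each of these orbits is unique and hyperbolic.

The two orbits have opposite directions. By continuation this also holds in the part of the hole treated in section 2.4. This proves 4a and 4b.

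For $r=-\mu^2$, no orbit crosses $p=0$ upwards. Hence $Z$ points on the inner boundary are horizontal.

### 3.3. Rotational homoclinic connections and $Z$, $N$, $K$ points

We first show that $p\ne0$ along any horizontal periodic or homoclinic orbit. Lift the orbit to the plane and cut it at the zeros of $p$. The pieces are graphs over intervals, alternately above and below the axis.

Two pieces on the same side cannot have interlacing endpoints. It follows that once the lengths of the intervals start to decrease, they keep decreasing. It also follows, by comparing a piece with its translate, that no length exceeds $2\pi$. Two equal consecutive lengths would close the orbit in the plane. So a horizontal periodic orbit has no cuts. For a horizontal homoclinic orbit, the longest interval contains all the others. It therefore joins the two lifts of the equilibrium, and its piece is the whole orbit.

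For $|\rho|\le1$, let $x_s\in[\pi/2,3\pi/2]$ solve $\sin x_s=\rho$. A *right-going loop* is a connection in $p>0$ from $x_s$ to $x_s+2\pi$ whose ends bound the hyperbolic sector containing the upward vertical. It is a rhc if $|\rho|<1$. It gives a $Z$ point if $|\rho|=1$ and the trace is non-zero. All right-going rhcs and $Z$ points arise in this way.

*Uniqueness.* Suppose that $A<A'$ both give a loop for the same $r$. By (3.2), the $A$-orbits through $(x_s,p_0)$ stay above the $A'$-loop. They tend to the $A$-loop as $p_0\downarrow0$, so the $A$-loop lies weakly above the $A'$-loop. Following $A'$-orbits backwards from $(x_s+2\pi,p_0)$ gives the opposite inequality. The loops then coincide, which contradicts (3.2).

*Existence.* Consider (3.4), along whose orbits
$$\frac{d}{dx}\Big(\tfrac12e^{-2\kappa x}P^2\Big)=e^{-2\kappa x}(\rho-\sin x-\nu P).\tag{3.5}$$
If $\nu<-2$, the outgoing separatrix stays above the line $P=x-x_s$, and so passes over $(x_s+2\pi,0)$. If $\nu>2+2\pi\kappa$, the incoming separatrix stays above the line $P=x_s+2\pi-x$, and so passes over $(x_s,0)$. By (3.5), the first behaviour also occurs for $\rho=1$ and small $\nu>0$, and the second for $\rho=-1$ and small $\nu<0$. We can therefore avoid the nilpotent points $(\rho,\nu)=(\pm1,0)$.

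Away from those points, the two behaviours are open conditions. They exclude each other. If one separatrix ends on the axis strictly between the two lifts, the other passes over it and then over the equilibrium. So when neither behaviour occurs there is a loop. Shooting gives a loop at some $\nu=\nu_0(\rho)$ for each $\rho\in[-1,1]$, with $\nu_0(-1)<0<\nu_0(1)$.

By comparison, the two behaviours occur on the two sides of $\nu_0(\rho)$. They persist under perturbation of $\rho$ and of the vector field. So (3.3) has a right-going loop exactly on a continuous graph $\nu=\nu^+(\rho)$, and $\nu^+\to\nu_0$ uniformly.

For $|\rho|<1$, the derivative of the splitting with respect to a parameter is Melnikov's integral of $p\,\partial R$ against a positive weight. By (3.2), $\nu^+$ and $\nu_0$ are smooth with positive derivative, and the convergence is locally $C^1$. Let $\rho_0$ be the zero of $\nu_0$.

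The change $(p,A,t)\mapsto(-p,-A,-t)$ preserves the form of (3.1). So left-going loops occur exactly on a graph $\nu^-\to-\nu_0$, with negative derivative. The endpoints of these two graphs are the only horizontal $Z$ points. The graphs cross exactly once, at an $N$ point with $\rho=\rho_N$.

The ns curve is $\gamma_s:=\gamma(x_s)=0$. It is a graph $\nu=O(\mu)$, of slope $O(\mu)$ near $\rho_0$. It therefore crosses each of $\nu^\pm$ exactly once. Counting top and bottom, we obtain assumptions 5, 6 and 8.

### 3.4. $H$ points

Take a parameter on $\nu=\nu^-(\rho)$. With $z=P^2/2$, right-going orbits solve
$$\frac{dz}{dx}=W:=\rho-\sin x-\gamma P+KP^2.$$
Since $W>0$ for large $P$, we need only consider bounded $P$. There
$$W_z=-\frac{\gamma}{P}+2\kappa+o(1),\qquad W_{zz}=\frac\gamma{P^3}+\frac{O(\mu)}{P}.$$
Let $\Pi$ be the transit map from $x_s$ to $x_s+2\pi$. Its domain is an interval, and
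$$\Pi'=\exp\int W_z\,dx,\qquad\frac{\Pi''}{\Pi'}=\int W_{zz}\exp\Big(\int_{x_s}^xW_z\Big)dx.$$

We claim that *wherever $\Pi'=1$, we have $\gamma_s>0$ and $\Pi''>0$.* Fix a large constant $C_1$. If $\nu\le-C_1\mu$, then $\gamma<0$ and $\Pi'>1$. If $\nu\ge C_1\mu$, then $\gamma>0$ and $W_{zz}>0$.

In the remaining case, $\rho\to\rho_0$ and $\gamma'=O(\mu)$. The orbit lies above the separatrices, which approach the loop of (3.4) at $(\rho_0,0)$. Hence $P$ is at least a constant times the distance from $x$ to $x_s+2\pi\mathbb Z$, and so $\gamma=\gamma_s+O(\mu)P$. With $T=\int dx/P$, the condition $\Pi'=1$ reads
$$\gamma_sT=4\pi\kappa+o(1).$$
Thus $\gamma_s>0$, and the partial integrals of $W_z$ are bounded. Chebyshev's integral inequality gives $\int P^{-3}\ge(T/2\pi)\int P^{-2}$. Therefore, for some constant $c_2>0$,
$$\Pi''\ge c_2\gamma_s\int P^{-3}-O(\mu)\int P^{-2}\ge\big(2\kappa c_2-o(1)\big)\int P^{-2}>0.$$
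This proves the claim.

It follows that any critical point of $\Pi-\mathrm{id}$ is its only one, and is its strict global minimum. At an $H$ point this minimum is zero, so $\Pi-\mathrm{id}$ has a positive limit at the lower end of its domain. For $\nu\ge\nu^+(\rho)$, however, $\Pi$ tends to zero there. Hence $\nu^-(\rho)<\nu^+(\rho)$, that is, $\rho>\rho_N$.

By (3.2), $W$ increases strictly as $\rho$ increases along $\nu^-$. So beyond an $H$ point there is no right-going periodic orbit, and $\nu^-$ carries at most one $H$ point.

Along $\nu^-$, the quantity $\gamma_s$ changes sign once, from positive to negative. An $H$ point on $\nu^-$ therefore forces $\gamma_s>0$ at $N$. Symmetrically, one on $\nu^+$ forces $\gamma_s<0$ at $N$. So the top has at most one $H$ point. This proves assumption 9, and the family is almost simplest.

## 4. Contractible periodic orbits

### 4.1. Means for the reversible equation

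Take $\nu=0$ and $|\rho|<1$ in (3.4). In the coordinate $u$ with $du=e^{-\kappa x}dx$, the equation is
$$\ddot u=-U'(u),\qquad U'(u)=e^{-\kappa x}(\sin x-\rho).$$
It preserves the area $du\wedge d\dot u=e^{-2\kappa x}dx\wedge dP$. The centre is surrounded by ovals of energy $E\in(E_{\rm cen},E_{\rm sad})$. They fill a cell bounded by a chc or by a pair of rhcs.

For a function $F$, let $\langle F\rangle_{\rm t}$ be its time mean on an oval, and $\langle F\rangle_{\rm a}$ its area mean inside. Both extend continuously to $E_{\rm sad}$, where the time mean is the value at the saddle. For $F=F(x)$, let $\bar F(E)$ be its $du$-mean on the interval $\{U<E\}$.

We use a version of the criterion of Liu and Xiao [LX13] (see also [LCS18]):
$$\bar F'\le0\text{ on }(E_{\rm cen},E)\quad\Longrightarrow\quad\langle F\rangle_{\rm t}\le\bar F(E)\le\langle F\rangle_{\rm a}.\tag{4.1}$$
To prove it, note that the area mean has weight $(E-U)^{1/2}du$. This is a positive superposition of the intervals $\{U<E'\}$, on which the mean of $F$ is at least $\bar F(E)$. The time mean has weight $(E-U)^{-1/2}du$. This is a positive superposition of the sets $\{E'\le U<E\}$, on which the mean is at most $\bar F(E)$.

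Call $F$ *strict* if, for each $\rho$, the difference $\langle F\rangle_{\rm a}-\langle F\rangle_{\rm t}$ is at least a positive constant times $E-E_{\rm cen}$ on $(E_{\rm cen},E_{\rm sad}]$. The same argument shows that $F$ is strict if $\bar F'$ is negative, and bounded away from zero near the centre.

Now put
$$F_\Theta(x)=\cos x+\Big(C-\frac\Theta{4C}\Big)\sin x.$$
Let $I$ be the set of $\Theta$ for which $\langle F_\Theta\rangle_{\rm t}\le\langle F_\Theta\rangle_{\rm a}$ for all $\rho$ and $E$. These conditions are affine in $\Theta$, so $I$ is a closed interval. Appendix A proves that its left endpoint is $1$, and that $F_{2+4C^2}$ is strict.

Both means of $\dot P$ vanish, so for both of them
$$\langle\kappa P^2\rangle=\langle\sin x\rangle-\rho.\tag{4.2}$$
At $E_{\rm sad}$ this gives $\langle\sin x\rangle_{\rm a}>\langle\sin x\rangle_{\rm t}$, so $I$ is bounded. We define $\Theta_*(C)$ by $I=[1,\Theta_*]$. It is upper semicontinuous in $C$, and at least $2+4C^2$.

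For $1<\Theta<\Theta_*$, the function $F_\Theta$ is a convex combination of $F_{2+4C^2}$, with positive weight, and one of $F_1$, $F_{\Theta_*}$. Hence $F_\Theta$ is strict.

### 4.2. The divergence

Return briefly to the original coordinates, and let $k=\psi_2''(0)/\psi_1'(0)$, so that $k\to2\kappa$. The divergence of (1.4) with respect to $e^{-kx}dx\wedge dy$ is
$$\big(k\psi_1(y)-\psi_2'(y)\big)+\varepsilon(k\chi_1-\operatorname{div}\chi)-k\Omega_x=:k\varepsilon\,(\varphi-\tilde\Omega),\qquad\tilde\Omega=\Omega_x/\varepsilon.$$
By the choice of $k$, the first bracket is $O(y^2)$. Its quadratic coefficient tends to $-\kappa S$.

Let $\Gamma$ be a cpo or chc. By index theory it surrounds the node and no other equilibrium. No flux crosses $\Gamma$, so the area mean of $\varphi$ inside it is $\tilde\Omega$.

At the extreme values of $y$ on $\Gamma$ we have $\dot y=0$. Since $\Omega\in\mathcal R$, this gives $y^2=O(|\Omega_y|+\varepsilon)=O(\Omega_x^2+\varepsilon)$ inside $\Gamma$. The divergence vanishes somewhere inside, so $\Omega_x=O(\Omega_x^2+\varepsilon)$, and hence $\Omega_x=O(\varepsilon)$. Thus $P$ and $\tilde\Omega$ are bounded, and $\nu\to0$.

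Use the coordinates $(x,P)$ and the time $\mu t$. The vector field and the normalised area form converge to those of section 4.1. The divergence becomes $(k\varepsilon/\mu)(\varphi-\tilde\Omega)$, where $k\varepsilon/\mu\to0$ and
$$\varphi\to\varphi_0=\lambda\cos x+(b_1+Cb_2)\sin x-S\kappa P^2\quad\text{in }C^\infty.$$
By (4.2), both means of $\varphi_0$ equal those of $\lambda F_\Theta+S\rho$. Since $\varphi$ takes the value $\tilde\Omega$ inside $\Gamma$,
$$\text{the trace at the node is }o(\operatorname{diam}\Gamma).\tag{4.3}$$

### 4.3. The case $1<\Theta<\Theta_*$

We claim that eventually every cpo or chc $\Gamma$ satisfies
$$\lambda\big(\langle\varphi\rangle_{\rm a}-\langle\varphi\rangle_{\rm t}\big)>0,\tag{4.4}$$
where the means now refer to $\Gamma$ and the perturbed field. For a chc, this says that the saddle has non-zero trace, which is 7a. For cpos, it says that all are hyperbolic and have the same stability. They are nested, with no equilibrium between them, so there is at most one. This is 7b.

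Suppose that (4.4) fails along a subsequence. We may assume that $\rho$ converges, and that suitable lifts of $\Gamma$ converge in the Hausdorff metric. By the Poincaré–Bendixson argument for limit periodic sets [Rou98, Chapter 2], the limit is an equilibrium, a periodic orbit or a graphic. There are three cases.

*(i) The limit is not a point.* By (3.5), $|\lim\rho|<1$. The curve $\Gamma$ surrounds only one node and crosses each short transversal at most once. So its limit is an oval or the boundary of one cell, and the enclosed discs converge. Any weak limit of the time measures is invariant, so it is the time measure of the oval or is carried by the saddle. Both means therefore converge, and strictness gives (4.4).

*(ii) The limit is a non-degenerate centre.* Let $s$ be distance along a ray from the node. Follow the orbit from $s$ to its first return, and close it up along the ray. Let $D(s)$ be the left side of (4.4) for this arc and the region it encloses.

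Polar coordinates show that $D$ is smooth up to $s=0$, with $D(0)=0$, and that it converges in $C^2$. By strictness, the limit has $D''(0)>0$. The number $D'(0)$ is a smooth function of the linear parts of the field and of $\varphi$ at the node. It vanishes when the trace does, by the central symmetry of ellipses. So (4.3) gives $D'(0)=o(s_\Gamma)$, where $s_\Gamma$ is the coordinate of $\Gamma$. Taylor's formula now gives $D(s_\Gamma)>0$.

*(iii) The limit is $(\pm\pi/2,0)$, and $\rho\to\pm1$.* Let $\ell=\max_\Gamma|x\mp\pi/2|$ and $\bar P=\max_\Gamma|P|$. On $\Gamma$ we have $\rho-\sin x=O(\ell^2)$. By (4.3) and $\gamma'\to0$, we also have $\gamma=o(\ell+\bar P)$. Integrating $d(P^2/2)/dx$ from a zero of $P$ gives
$$\bar P^2=O\big(\ell^3+\ell^2\bar P+\ell\bar P^2\big),$$
so $\bar P=O(\ell^{3/2})$.

Put $x=\pm(\pi/2+\ell X)$ and $P=\pm\ell^{3/2}Y$, and rescale time by $\ell^{1/2}$. Along a subsequence the field converges to
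$$\dot X=Y,\qquad\dot Y=(X^2-X_0^2)/2,\qquad0\le X_0\le1.$$
Also $(\varphi-\varphi(\pm\pi/2,0))/\ell\to-\lambda X$. The rescaled $\Gamma$ surrounds the node and reaches $|X|=1$. This rules out $X_0=0$, where the origin is the only possible limit.

The function $-X$ is strict for this cubic potential $U$. Indeed, the endpoints of $\{U<E\}$ satisfy $U'(X_-)+U'(X_+)=-(X_+-X_-)^2/6$, so
$$\frac d{dE}\,\frac{X_-+X_+}2=\frac{(X_+-X_-)^2}{12\,|U'(X_-)U'(X_+)|}.$$
This is positive and bounded below. Cases (i) and (ii) now apply to the rescaled system and give (4.4).

Each case contradicts the assumed failure, so the claim holds.

### 4.4. The case $\Theta\notin[1,\Theta_*]$

The derivative of $\langle F_\Theta\rangle_{\rm a}$ in $E$ has the sign of $\langle F_\Theta\rangle_{\rm t}-\langle F_\Theta\rangle_{\rm a}$. As $\Theta\notin I$, it is positive for some $\rho$ and $E$.

For that $\rho$, it cannot be non-negative for all $E$. If it were, $F_\Theta$ would be at least as large at the saddle as at the centre, whereas it is smaller by $2\sqrt{1-\rho^2}$. Hence there are $\tilde\Omega$ and three ovals on which $\langle\varphi_0\rangle_{\rm a}-\tilde\Omega$ has alternating signs.

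Take this $\rho$, and $\Omega_x=\varepsilon\tilde\Omega$. Apply the divergence theorem to a first-return arc closed up by a transversal segment. It shows that the displacement of the return map has the sign of $\langle\varphi\rangle_{\rm a}-\tilde\Omega$. So the displacement eventually changes sign twice, and there are two cpos. This completes the proof of Theorem 3. ∎

## 5. Averaged families

### 5.1. Resonance lattices

The lattices of the resonances of period $q$ are the sublattices of $\mathbb Z^2$ with cyclic quotient of order $q$. There are at least $q$ of them, and each comes from the same number of resonances. We use the equidistribution of Hecke points [COU01]: *after scaling by $q^{-1/2}$, these lattices become equidistributed in $SL_2(\mathbb R)/SL_2(\mathbb Z)$, for Haar probability measure, as $q\to\infty$.*

For $\zeta>0$, let $\mathcal L_\zeta$ be the set of lattices with a basis $k_1,k_2$ such that
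$$(1+\zeta)|k_1|<|k_2|<|k_1|/\zeta,\qquad|k|>(1+\zeta)|k_2|\ \text{ for }k\in\Lambda':=\Lambda\setminus(\mathbb Zk_1\cup\{\pm k_2\}).$$
This set is open, and its measure tends to $1$ as $\zeta\to0$. Its lattices of index $q$ have $|k_1|\asymp|k_2|\asymp\sqrt q$.

Let $\Lambda\in\mathcal L_\zeta$ and $V=\sum_{k\in\Lambda\setminus0}v_ke^{ik\cdot\theta}$. The functions $x=k_2\cdot\theta$ and $y=k_1\cdot\theta$ are coordinates on $\mathbb T^2/\langle\alpha\rangle$. Shift their origins, change the parameters linearly, and divide the field by $2|k_1\cdot v_{k_1}|$. The family $\dot\theta=\Omega+V$ then takes the form (1.4), with
$$a=\frac{k_2\cdot v_{k_1}}{k_1\cdot v_{k_1}},\qquad b=\frac{k_2\cdot v_{k_2}}{k_1\cdot v_{k_2}},\qquad\varepsilon=\frac{|k_1\cdot v_{k_2}|}{|k_1\cdot v_{k_1}|}.$$
Writing $\hat k_1=k_1/|k_1|$, we have for every $m$
$$\|\psi-\psi_a\|_{C^m}\lesssim\sum_{j\ge2}\frac{j^m|v_{jk_1}|}{|\hat k_1\cdot v_{k_1}|},\qquad\|\chi-\chi_b\|_{C^m}\lesssim\sum_{k\in\Lambda'}\frac{|k|^m}{|k_1|^m}\,\frac{|v_k|}{|\hat k_1\cdot v_{k_2}|}.\tag{5.1}$$

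Let $\mathcal G$ be the set of non-degenerate pairs with $1<\Theta<\Theta_*$, and $\mathcal B$ the set with $\Theta\notin[1,\Theta_*]$. These are Borel sets. By Fubini's theorem their union has full measure, so their probabilities in (1.5) are $c$ and $1-c$.

Let $\mathcal C$ be a compact subset of one of them, invariant under changing the signs of $k_1,k_2$. By compactness, Theorem 3 applies uniformly for $(a,b)\in\mathcal C$, once $\varepsilon$ and the norms (5.1), for some $m$, are small enough.

### 5.2. Proof of Theorem 1

For the averaged family, $v_k=w(|k|)\xi_k$. Let $\mathcal E_\Lambda$ be the event
$$(a,b)\in\mathcal C,\qquad\zeta<|\hat k_1\cdot\xi_{k_i}|<1/\zeta\quad(i=1,2).$$
Almost surely $|\xi_k|=O(\sqrt{\log|k|})$ for large $k$. Sum (5.1) over dyadic annuli and use (1.2). On $\mathcal E_\Lambda$, both $\varepsilon$ and the norms (5.1) then tend to zero as $q\to\infty$, uniformly in $\Lambda\in\mathcal L_\zeta$. So Theorem 3 applies whenever $\mathcal E_\Lambda$ occurs and $q$ is large.

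The probability of $\mathcal E_\Lambda$ depends continuously on the rescaled lattice. By equidistribution, the expected fraction of lattices for which it occurs has lower limit at least $\operatorname{Prob}(\mathcal C)-o_\zeta(1)$, where $o_\zeta(1)\to0$ as $\zeta\to0$.

The event involves only $\xi_{k_1}$ and $\xi_{k_2}$. A vector $k$ whose coordinates have greatest common divisor $d$ is a basis vector of at most $d\le|k|$ lattices of index $q$. So each event shares variables with $O(\sqrt q)$ others. We can therefore split the events into $O(\sqrt q)$ classes, each consisting of independent events.

By Hoeffding's inequality, the count in a class of size $n_i$ is within $\sqrt{n_i}\log q$ of its mean, except with probability $2e^{-2\log^2q}$. These probabilities are summable over the classes and over $q$. If $n\ge q$ is the number of lattices, the total deviation is $O(n^{1/2}q^{1/4}\log q)=o(n)$. By the Borel–Cantelli lemma, the lower bound above holds almost surely for the actual fraction.

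Now let $\zeta\to0$ and let $\mathcal C$ exhaust $\mathcal G$ or $\mathcal B$ in measure, along sequences. The fraction of simplest families has lower limit at least $c$. The fraction of almost simplest families violating 7b has lower limit at least $1-c$. These classes are disjoint, and Theorem 1 follows. ∎

## 6. Fixed coupling strength

We now prove Theorem 2. We fix $\zeta$ and the compact sets $\mathcal C$ first, then take $\delta$ small, and finally $q$ large. Every power of $q$ is $t^{-o(1)}$.

### 6.1. Normal form

Consider the resonances with $\Lambda\in\mathcal L_\zeta$ and
$$|e^{ik\cdot\alpha}-1|\ge\delta^{1/4}|k|^{-3}\quad\text{for all }k\notin\Lambda.\tag{6.1}$$
Condition (6.1) removes a fraction $O(\delta^{1/4})$. Indeed, if $\alpha$ is uniform among the points with $q\alpha=0$, then $k\cdot\alpha$ is uniform on a subgroup of the circle. So it is non-zero and within $s$ of zero with probability $O(s)$. At least a fraction $6/\pi^2$ of these points have order $q$.

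Let $N$ be the power of $2$ in $[q^{0.45},2q^{0.45})$. Split $g=g^{\rm lo}+g^{\rm hi}$ into the modes $|k|\le N$ and $|k|>N$. With probability at least $1-\eta/2$,
$$\sum_{|k|\le N}|k|^{30}w(|k|)|\xi_k|\le G,\tag{6.2}$$
for a constant $G$ independent of $q$ and $\delta$. We condition on such a $g^{\rm lo}$.

Appendix B constructs $\omega_0$ and a real-analytic diffeomorphism $h$, depending only on $g^{\rm lo}$, $\delta$ and $\alpha$, such that on $|\operatorname{Im}\theta|<1/(2N)$
$$\|h-\mathrm{id}\|_{C^2}\le\sqrt\delta,\qquad h+\omega_0+\delta g^{\rm lo}\circ h-h(\cdot+\alpha)=O\big(2^{-q^{1/100}}\big).\tag{6.3}$$
By Cauchy's estimates, each higher derivative of $h$ is bounded by a power of $q$ on the real torus.

Since $\beta<2$, we have $w(N)\le t^{0.81}$. So any fixed $C^m$ norm of $g^{\rm hi}$ is at most $t^{4/5}$, with probability tending to one. Let $M=Dh(\cdot+\alpha)^{-1}$. For $\omega-\omega_0=O(t^{4/5})$, Taylor's formula gives
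$$h^{-1}\circ f_\omega\circ h=\mathrm{id}+\alpha+Z+O(t^{8/5-o(1)}),\qquad Z=M\,(\omega-\omega_0+\delta g^{\rm hi}\circ h).$$

Let $\bar Z$ be the average of $Z$ over translations by $\alpha$. The function $u=q^{-1}\sum_{j=0}^{q-1}jZ(\cdot+j\alpha)$ satisfies $u(\cdot+\alpha)-u=Z-\bar Z$. Conjugating by $\mathrm{id}+u$ therefore replaces $Z$ by $\bar Z$, with an error of the same order.

By analyticity, $\bar M$ differs from the mean $\langle M\rangle$ by less than any power of $t$. Let $v_k$ be the Fourier coefficients of $M\,g^{\rm hi}\circ h$. We obtain (1.3) with
$$\Omega=\langle M\rangle(\omega-\omega_0)+\delta v_0,\qquad V=\delta\sum_{k\in\Lambda\setminus0}v_ke^{ik\cdot\theta}.$$

### 6.2. Law of the resonant coefficients

With angle brackets denoting the mean over the torus,
$$v_k=\sum_{|j|>N}w(|j|)\,\Phi_{kj}\,\xi_j,\qquad\Phi_{kj}=\big\langle M(\theta)\,e^{i(j\cdot h(\theta)-k\cdot\theta)}\big\rangle.$$
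Shifting the contour by $i/(4N)$ in the direction of $j-k$ gives
$$|\Phi_{kj}|\le2\exp\Big(-\frac{|j-k|-\sqrt\delta\,|j|}{4N}\Big).$$
Let $B_k$ be the ball of radius $3\sqrt\delta\,|k|$ about $k$. For $k\in\Lambda\setminus0$, the terms with $j\notin B_k$ have total variance $O(\exp(-|k|^{1/20}))$. They are negligible in all that follows.

Let $v_k'$ be the sum over $j\in B_k$. It is a circular complex Gaussian vector, because $B_k$ and $-B_k$ are disjoint.

Put $H=h^{-1}$ and $\mathcal A=(M\circ H)\det DH=I+O(\sqrt\delta)$. Changing variables shows that $\Phi_{kj}$ is the Fourier coefficient of index $-j$ of $\phi=\mathcal Ae^{-ik\cdot H}$. By Parseval's identity,
$$\mathbb E|v_k'|^2\lesssim w\big((1-3\sqrt\delta)|k|\big)^2.\tag{6.4}$$

For $k=k_1,k_2$ we need the covariance more precisely, since $w$ varies by an unbounded factor across $B_k$. Let $W(z)$ be $w(|k||z|)^2/w(|k|)^2$ times a fixed smooth cutoff, supported in an annulus and equal to $1$ for $\frac12\le|z|\le\frac32$. Because $\beta<2$, every $C^m$ norm of $W$ is $q^{o(1)}$, and $W\ge q^{-o(1)}$ where the cutoff equals $1$.

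Write $W(z)=\int\hat W(s)e^{iz\cdot s}ds$. Then
$$\sum_jW(j/|k|)\,\Phi_{kj}\Phi_{kj}^*=\int\hat W(s)\,\big\langle\phi(\cdot-s/|k|)\,\phi^*\big\rangle\,ds.$$
The $C^2$ bound in (6.3) gives
$$\phi(\cdot-s/|k|)\,\phi^*=\mathcal A\mathcal A^Te^{ik\cdot DH\,s/|k|}+O\big((1+|s|^2)/|k|\big).$$
So the sum equals $\langle W(DH^Tk/|k|)\,\mathcal A\mathcal A^T\rangle+O(q^{-1/2+o(1)})$. Hence $v_k'$ has covariance $s_k^2(I+O(\sqrt\delta))$, for a scalar $s_k$ with
$$w\big((1+3\sqrt\delta)|k|\big)\le s_k\le w\big((1-3\sqrt\delta)|k|\big).\tag{6.5}$$
In particular $s_k=tq^{o(1)}$.

The four balls $\pm B_{k_1},\pm B_{k_2}$ are disjoint. So the law of $(v'_{k_1}/s_{k_1},v'_{k_2}/s_{k_2})$ is within $O(\sqrt\delta)$, in total variation, of that of two independent standard Gaussians. Define $\mathcal E_\alpha$ as in section 5.2, with this pair in place of $(\xi_{k_1},\xi_{k_2})$. The expected fraction of resonances satisfying (6.1) and $\mathcal E_\alpha$ is at least
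$$\operatorname{Prob}(\mathcal C)-o_\zeta(1)-O(\delta^{1/4})-o(1).$$

Two of these events are independent unless a basis vector of one lattice makes an angle $O(\sqrt\delta)$ with a basis vector of the other, up to sign. By equidistribution and the rotation invariance of Haar measure, this concerns a fraction $O(\sqrt\delta)+o(1)$ of the pairs. The variance of the fraction is therefore $O(\sqrt\delta)+o(1)$.

Take $\delta$ so small that $(1+\zeta)(1-3\sqrt\delta)>1+3\sqrt\delta$. By (1.2), (6.4) and (6.5), on $\mathcal E_\alpha$ both $\varepsilon$ and the norms (5.1) tend to zero in probability, uniformly in $\alpha$. So Theorem 3 applies to all but an expected fraction $o(1)$ of these resonances. The inequalities of Chebyshev and Markov, used for $\mathcal C\subset\mathcal G$ and for $\mathcal C\subset\mathcal B$, give the two fractions in Theorem 2.

### 6.3. Periodic orbits of the map

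Let $\tilde f_\Omega$ be the map (1.3), with $m$ large. For $|\Omega|\le qt$, the equation $\tilde f_\Omega^q(\theta)=\theta+q\alpha$ has the unique solution
$$\Omega=\Omega^e(\theta)=-V(\theta)+O(t^{3/2-o(1)}),$$
by the contraction principle. This function is invariant under $T(\theta)=\tilde f_{\Omega^e(\theta)}(\theta)$, and $T^q=\mathrm{id}+q\alpha$.

The map $q^{-1}\sum_{j=0}^{q-1}(T^j-j\alpha)$ conjugates $T$ to translation by $\alpha$, and is $t^{1-o(1)}$-close to the identity. In this coordinate, $\Omega^e$ descends to $\mathbb T^2/\langle\alpha\rangle$. It still differs from $-V$ by much less than the second harmonic. Section 2.1 gives the annulus and the two orbits, which completes the proof of Theorem 2. ∎

## Appendix A. Monotonicity of the interval mean

Write the interval $\{U<E\}$ as $[m-h,m+h]$ in the variable $x$, with $0<h<\pi$. Direct integration shows that the mean of a sinusoid $F$ on it, with weight $e^{-kx}dx$, is
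$$F(m)\cos h+d_k\,(F-kF')(m)\sin h,\qquad d_k=\frac{k\coth kh-\cot h}{1+k^2}.\tag{A.1}$$
We use the following notation:
$$z=\kappa h,\quad\tau=\tanh z,\quad d=d_{2\kappa},\quad n=(1+\kappa^2)d_\kappa,\quad\xi=d\,(2\kappa-\tan m),$$
$$\Sigma=3\kappa d,\quad e=\Sigma-\tau,\quad\Delta=\tau-\xi,\quad v=\Sigma-\xi=e+\Delta,\quad L=1+\kappa^{-2}.$$
Then $\tan m+\kappa=v/d$. The identity $2\coth2z=\tau+1/\tau$ gives $n=(1+\kappa^2)d+\kappa e$.

Since $U$ has equal values at the endpoints, $\rho$ is the mean of $\sin x$ with weight $e^{-2\kappa x}dx$. By (A.1),
$$\sin(m\pm h)-\rho=\pm(1\pm\xi)\sin h\cos m.$$
The left side has sign $\pm$, so $\cos m>0$ and $|\xi|<1$.

Let $\ell$ be the $u$-length of the interval. Then $\ell\bar F'$ is the sum of $(F-\bar F)/|U'|$ over the two endpoints. Using (A.1) with $k=\kappa$, we get
$$\ell\,\bar F'=-\frac{2e^{\kappa m}\cosh z}{1-\xi^2}\,Q,\qquad Q=\frac1{\cos m}\Big(n(1-\tau\xi)\frac{F-\kappa F'}{1+\kappa^2}-\Delta F'\Big)(m).\tag{A.2}$$

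### A.1. A lower bound for $e$

Let $\vartheta=\tanh(z/2)$. We use $\cot h\le1/h-h/3-h^3/45$ to obtain
$$(1+4\kappa^2)e\ge\kappa^2\Big(\frac3\tau-\frac3z-\tau\Big)+(z-\tau)+\frac{z^3}{15\kappa^2}.$$
Comparing power series gives $z=2\operatorname{artanh}\vartheta\ge6\vartheta/(3-\vartheta^2)$, and so $3/\tau-3/z\ge2\vartheta$. Also $z\ge2\vartheta$, $2\vartheta-\tau=\tau\vartheta^2$ and $z^3\ge4\tau\vartheta^2$. The right side is thus at least $\tau\vartheta^2(\kappa^2+1+4/(15\kappa^2))$. Since $(1+4\kappa^2)L=4\kappa^2+5+\kappa^{-2}$,
$$e\ge L\tau\vartheta^2/5>0.\tag{A.3}$$

### A.2. The case $\Theta=2+4C^2$

Here $F=\cos x-\kappa\sin x$, and $Q=n(1-\tau\xi)+\Delta v/d$. Therefore
$$d\,\big(Q-d(1-\tau\xi)\big)=\tfrac19(\Sigma^2+3\Sigma e)(1-\tau\xi)+\Delta v.$$
This is clearly non-negative unless $\Delta<0<v$. In that case $e>v$, and $1-\tau\xi\ge1-\tau/\xi=|\Delta|/\xi$. Using $\Sigma=v+\xi$, the right side is at least
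$$\frac{|\Delta|}{9\xi}\,(\Sigma^2+3\Sigma v-9\xi v)=\frac{|\Delta|}{9\xi}\,(2v-\xi)^2\ge0.$$
So $Q\ge d(1-\tau\xi)>0$. Near the centre, $d\sim h/3$ and $\ell=O(h)$, so $\bar F'$ stays away from zero. Thus $F$ is strict.

### A.3. The case $\Theta=1$

Take $F=2\kappa F_1=2\kappa\cos x+(1-\kappa^2)\sin x$. Substituting in (A.2) gives
$$\frac Q{\kappa^2}=\frac{3v}\Sigma\,\big[e(1-\tau\xi)+2\Delta\big]+L\,\big[e-\tau\xi v\big].\tag{A.4}$$
We show that $Q\ge0$.

If $\xi\le0$, all terms are positive. If $v\le0$, then $\Delta\le-e$ and $\xi>0$. The first bracket is then negative and the second positive, so again $Q\ge0$.

Suppose that $\Delta<0<v$. The second bracket is positive, so we may replace $L$ by $1$. We may then replace the product $\tau\xi$ by the larger number $\tau/\xi$. Using $e>v$, we get
$$\frac Q{\kappa^2}\ge\frac{|\Delta|}{\xi\Sigma}\big(\Sigma^2+3v(e-2\xi)\big)\ge\frac{|\Delta|}{\xi\Sigma}(2v-\xi)^2\ge0.$$

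Finally, suppose that $\xi>0$ and $\Delta\ge0$. The second bracket equals $e(1-\tau^2)+\tau\Delta(e-\xi)$, which is at least $e(1-\tau^2)-\tau\Delta(\tau-e)$. If $e\ge\tau$ we are done. Otherwise use $1/\Sigma\ge(1-e/\tau)/\tau$ to get
$$\frac Q{\kappa^2}\ge\Big(1-\frac e\tau\Big)\Big(\frac{6e\Delta}\tau+\frac{6\Delta^2}\tau+Le(1-\tau^2)-L\tau^2\Delta\Big).$$
By (A.3), $6e\ge L\tau\vartheta^2$. Apply the inequality of arithmetic and geometric means to the two middle terms. The last factor is then at least
$$L\Delta\Big(\big(\vartheta+\sqrt{1-\tau^2}\big)^2-1\Big).$$
This is non-negative because $\sqrt{1-\tau^2}=1-\tau\vartheta$. Hence $1\in I$, by (4.1).

### A.4. Sharpness

Choose $\rho$ so that the centre has $\tan x=-\kappa$. As $h\to0$, the midpoint $m$ is within $O(h^2)$ of the centre. So $v$, $e$ and (A.4) are all $O(h^3)$, and $\bar F_1'\to0$.

For $\Theta<1$, the function $F_\Theta$ is a combination of $F_1$ and $F_{2+4C^2}$ with negative weight on the latter. By section A.2, $\bar F_\Theta'>0$ near the centre. Applying (4.1) to $-F_\Theta$, where the second inequality is now strict, gives $\Theta\notin I$.

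## Appendix B. Removal of the low modes

We prove (6.3) by the Kolmogorov–Arnold–Moser iteration with Moser's analytic smoothing [Mos66]. We stop it before the resonant modes matter. Write $\|\cdot\|_\sigma$ for the supremum on $|\operatorname{Im}\theta|<\sigma$.

Let $\tilde g$ be bounded in $C^2$ on the strip of width $2\sigma$. Let $h$ be $C^2$-close to the identity on the strip of width $\sigma$, with small error $e=h+\omega+\delta\tilde g\circ h-h(\cdot+\alpha)$. Put $M=Dh(\cdot+\alpha)^{-1}$, and choose $\omega'$ so that $M(e+\omega')$ has mean zero.

Let $u(\cdot+\alpha)-u$ equal the part of $M(e+\omega')$ with modes outside $\Lambda$. By (6.1), there is a solution with $\|u\|_{\sigma-s/2}\lesssim\delta^{-1/4}s^{-5}\|e\|_\sigma$.

Replace $(h,\omega)$ by $(h+Dh\,u,\ \omega+\omega')$. The new error consists of $De\,u$, a term quadratic in $u$, and $M^{-1}$ times the resonant part of $M(e+\omega')$. That part has only modes $|k|\ge|k_1|$. Hence
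$$\|e_{\rm new}\|_{\sigma-s}\lesssim\big(\delta^{-1/2}s^{-10}\|e\|_\sigma+s^{-2}e^{-s|k_1|/2}\big)\|e\|_\sigma.\tag{B.1}$$
On the smaller strip, $h$ changes by $O(\delta^{-1/4}s^{-7}\|e\|_\sigma)$ in $C^2$.

Let $\sigma_j=2^{-j}$, and let $g_j$ be the truncation of $g$ to $|k|\le2^j$. For $2^{j+1}\le N$, (6.2) gives $\|g_{j+1}-g_j\|_{2\sigma_{j+1}}\lesssim\sigma_j^{30}$. It also gives the required $C^2$ bounds.

Start from $h=\mathrm{id}$, $\omega=\alpha$ and $\tilde g=g_0$. At stage $j$, make one step with $s=\sigma_j/2$, and then replace $g_j$ by $g_{j+1}$. Inductively, the error is at most $C_2\delta\sigma_j^{30}$, with $C_2$ depending only on $G$. Indeed, for $\delta$ small and $q$ large, each step (B.1) multiplies the error by less than $2^{-31}$.

On reaching $2^j=N$, make $n=\lceil q^{1/100}\rceil$ further steps with $s=1/(2nN)$. Here $s^{-10}\lesssim N^{20}$ and $s|k_1|\gtrsim q^{0.04}$, so each step at least halves the error. The changes in $h$ sum to $O(\delta^{3/4})\le\sqrt\delta$ in $C^2$. This proves (6.3).
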